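\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\tX}{\tilde X}

\begin{document}
\title{Finiteness and integrality for the levels of a closed 1-form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the periods of a closed 1-form have rank at least two, its levels are in general noncompact and its critical values are dense. We prove that the homology of the levels is nevertheless finitely presented. For Morse forms, real analytic forms and simplicial 1-cocycles, in every degree and over every field, it is generated by finitely many parallel families of compact cycles, subject to finitely many families of relations. This extends Imanishi's finiteness theorem for compact leaves to cycles of all dimensions. We also prove that the densities of the Betti numbers of the levels are quantized: for a Morse form they are integer combinations of periods and differences of critical values. Each density is at least the width of an Alexander polynomial, which takes the place of the Jordan cells. The results follow from a coherence theorem and an integrality theorem for the algebra of partial translations of the line.
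\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the levels of a closed 1-form of arbitrary degree of irrationality. For a tame real- or angle-valued map, the homology of all the levels is described by finitely many bar codes and Jordan cells \cite{BD,BH}. In \cite{B1,B2} Burghelea considers the part of this theory that is read from sublevels and superlevels, for a closed 1-form whose group of periods has rank $k\ge2$. The levels themselves, whose study goes back to Novikov \cite{N}, present two difficulties, both noted in \cite{B1}:
\begin{enumerate}
\item they need not be compact, and their homology can be infinite dimensional;
\item the critical values are dense, so that there is no zigzag of vector spaces to decompose.
\end{enumerate}
One might therefore expect a level to carry essentially new cycles at every scale, and its mean Betti numbers to be sums of infinite series. We show that neither happens.

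We use the following notation. Let $\Gamma\subset\R$ be a finitely generated subgroup of rank $k\ge2$, let $X$ be a finite simplicial complex, and let $\tX\to X$ be a principal $\Gamma$-covering. A closed 1-form $\omega$ is given by its lift, a continuous map $f:\tX\to\R$ with $f(g\cdot x)=f(x)+g$. For $Y\subset\tX$ put $Y_t=Y\cap f^{-1}(t)$. The \emph{level} $L_t=\tX_t$ projects injectively onto a union of leaves of $\omega$.

We assume that $\omega$ is \emph{constructible} (Definition \ref{D:con}). Simplicial 1-cocycles, Morse forms and real analytic forms are constructible. Such a form comes with a finitely generated group $\Pi$, with $\Gamma\subset\Pi\subset\R$. For a simplicial cocycle, $\Pi$ is generated by the values of $f$ at the vertices. Homology has coefficients in an arbitrary field $\kappa$.

If a finite subcomplex $K\subset\tX$ is a trivial bundle over an interval $I$, a \emph{parallel family} is a family $z(s)\in H_r(K_s)$, $s\in I$, which is constant in the trivialization.

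\begin{theorem}[Finiteness]\label{T:fin}
Let $\omega$ be constructible and $r\ge0$.
\begin{enumerate}
\item There are a finite subcomplex $K\subset\tX$ and finitely many parallel families $z_i(s)\in H_r(K_s)$, $s\in I_i$, such that for every $t\notin\Pi$ the space $H_r(L_t)$ is spanned by the classes
\[ g\cdot z_i(t-g),\qquad g\in\Gamma,\quad t-g\in I_i . \]
In particular the homology of these levels is generated by cycles of uniformly bounded diameter.
\item There are finitely many linear relations among these classes, each valid with constant coefficients for $t$ in an interval, whose translates span all the relations, for every $t\notin\Pi$.
\end{enumerate}
\end{theorem}

Let $\tX(n)$ be the standard exhaustion of $\tX$, and $\nu_n$ the number of its fundamental domains per unit of height (subsection \ref{SS:count}). For a nonzero $p\in\kappa[\Gamma]$, the \emph{width} $w(p)\in\Gamma$ is the difference between the largest and the smallest element of its support. Let $\Delta_r$ be the order of the torsion submodule of the $\kappa[\Gamma]$-module $H_r(\tX)$, that is, the $r$-th Alexander polynomial.

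\begin{theorem}[Integrality]\label{T:int}
Let $\omega$ be constructible. For $t\notin\Pi$ the limit
\[ \beta_r(\omega)=\lim_{n\to\infty}\frac{\dim H_r(L_t\cap\tX(n))}{\nu_n} \]
exists and does not depend on $t$. Moreover:
\begin{enumerate}
\item $\beta_r(\omega)\in\Pi$.
\item If $\omega$ is a Morse form on a closed connected manifold, with group of periods $\Gamma$, then $\beta_r(\omega)$ is an integer combination of periods of $\omega$ and of integrals of $\omega$ along paths joining its zeros.
\item $\beta_r(\omega)\ge w(\Delta_r)$.
\end{enumerate}
\end{theorem}

For $k=1$ the number $w(\Delta_r)$ is the period times the total size of the Jordan cells. Item 3 is thus the form which the contribution of the Jordan cells to the levels takes in higher rank.

The integer coefficients in item 1 are stable under most perturbations. Let $\mathcal Z$ be the space of real simplicial 1-cocycles on $X$. Call $\omega\in\mathcal Z$ \emph{generic} if no nonzero rational linear function on $\mathcal Z$ vanishes at $\omega$. For each such $\omega$ take for $\Gamma$ its group of periods.

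\begin{theorem}[Stability zones]\label{T:zones}
Let $X$ be connected with first Betti number at least $2$. There is an open dense set $\mathcal U\subset\mathcal Z$ such that every point of $\mathcal U$ has a neighborhood $\mathcal V$ and an integral 1-chain $c$ with $\beta_r(\omega)=\int_c\omega$ for all generic $\omega\in\mathcal V$.
\end{theorem}

These theorems are derived from an algebraic one, Theorem \ref{T:alg}, which also applies to quasiperiodic operators. Let $1,\alpha_1,\dots,\alpha_p$ be rationally independent, $p\ge1$. Let $A_q$, for finitely many $q\in\Z^p$, be step functions on $\R/\Z$ with values in the $N\times N$ matrices over $\kappa$. On finitely supported functions $\psi:\Z^p\to\kappa^N$ put
\[ (H_\theta\psi)(m)=\sum_q A_q(\theta+m\cdot\alpha)\,\psi(m+q). \]
In the next statement $\Pi$ is generated by $1$, the $\alpha_j$, and the points of discontinuity of the $A_q$.

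\begin{theorem}\label{T:op}
There is a finite set of finitely supported functions such that, for every $\theta\notin\Pi$, the space $\ker H_\theta$ is spanned by those of their translates which it contains. The limit
\[ \lim_{n\to\infty}(2n+1)^{-p}\dim\{\psi\in\ker H_\theta:\operatorname{supp}\psi\subset[-n,n]^p\} \]
exists and belongs to $\Pi$.
\end{theorem}

For self-adjoint operators over $\mathbb C$ this limit is the jump at $0$ of the integrated density of states \cite{LV}. So, for quasicrystals of this kind, in any dimension, every jump comes from finitely many types of localized states, and its size lies in $\Pi$. The last statement is the analogue of the Atiyah conjecture in this setting.

\medskip
The following remarks place the results with respect to earlier work.

1. The closest earlier results concern leaves and orbit graphs. Imanishi's theorem \cite{I}, in the form given in \cite{GLP} for systems of isometries, says that the compact leaves fall into finitely many families. Gaboriau \cite{G} treats the loops in the orbit graphs. These arguments follow individual orbits, and do not apply to general linear relations among cells. For a manifold, Theorem \ref{T:fin} with $\kappa=\Z/2$ and $r=\dim X-1$ gives back the boundedness of the compact components of the levels $L_t$, $t\notin\Pi$.

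2. The existence of densities of topological invariants of quasiperiodic sets was studied by Gusein-Zade \cite{GZ} and Esterov \cite{Es}; see the survey \cite{DL}. What is new in Theorem \ref{T:int} is the information on their values. Theorem \ref{T:zones} is a homological analogue, in all dimensions and ranks, of the stability zones found by Zorich \cite{Z} and Dynnikov \cite{D} in Novikov's problem on plane sections of periodic surfaces. Item 3 of Theorem \ref{T:int} is of the same kind as McMullen's inequality for the Alexander norm \cite{Mc}. For periodic operators, the first part of Theorem \ref{T:op} goes back to Kuchment \cite{Ku}.

3. We borrow three ideas. Torsion classes can be moved to $\pm\infty$ (\cite{FS}, \cite[Proposition 3.1]{B1}). Bases orthogonal for a filtration are used as in Usher and Zhang \cite{UZ}. Dimensions are averaged over large boxes as in Elek \cite{El}. The main step, Lemma \ref{L:cut}, is modelled on the vanishing of $H^1$ for a vector bundle on the projective line which is generically generated by its sections.

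4. It is essential that there is only one form. Piecewise translations of a polygon can have periodic orbits of unbounded period \cite{S}, so the analogue of Theorem \ref{T:fin} for translations of the plane is false. We make no claim about integer coefficients, and we give no estimate for the size of $K$.

\section{Constructible closed 1-forms}

\subsection{Definition and examples}\label{SS:ex}

\begin{definition}\label{D:con}
The form $\omega$ is \emph{constructible} if there is a finite set $E\subset\R$ with the following property. For each finite subcomplex $K\subset\tX$ there is a finite subset of $E+\Gamma$ such that, over each complementary interval, $f|_K$ is a trivial bundle compatibly with all subcomplexes $K'\subset K$, and the $K'_t$ are subpolyhedra of a compact polyhedron $K_t$. We write $\Pi$ for the group generated by $\Gamma$ and $E$.
\end{definition}

\noindent\emph{Examples.}

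1. A simplicial 1-cocycle has a lift which is affine on simplices. Take for $E$ the values of $f$ at one lift of each vertex.

2. Let $\omega$ be a real analytic closed form on a closed analytic manifold. Choose a subanalytic triangulation. Refine it to a finite Whitney stratification with connected strata, on each of which $\omega$ is either nowhere zero or identically zero. Take for $E$ the values of $f$ on one lift of each stratum of the second kind. Constructibility follows from Thom's first isotopy lemma and the triangulability of Whitney stratified sets \cite[Part I, Chapter 1]{GM}.

3. Let $\omega$ be a Morse form on a closed manifold. Choose a smooth triangulation whose codimension one skeleton misses the zeros. By transversality, after moving it by a small diffeomorphism, the restriction of $\omega$ to each closed simplex has finitely many zeros. Call these points \emph{special}. They include the vertices and the zeros of $\omega$. By the isotopy lemma we may take for $E$ the values of $f$ at one lift of each special point.

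\subsection{Counting in $\Gamma$}\label{SS:count}

Fix a basis $g_1,\dots,g_k$ of $\Gamma$ with $g_k>0$, and put
\[ Q_n=\Big\{\sum_i m_ig_i:\ m_i\in\Z,\ |m_i|\le n\text{ for }i<k\Big\},\qquad \nu_n=(2n+1)^{k-1}/g_k. \]
Since $g_1/g_k$ is irrational, Weyl's equidistribution theorem gives
\begin{equation}\label{E:weyl}
\#(Q_n\cap J)/\nu_n\longrightarrow|J|\qquad\text{for every bounded interval }J.
\end{equation}
Also $Q_n+Q_c=Q_{n+c}$ and $\nu_{n+c}/\nu_n\to1$. Hence $(Q_{n+c}\setminus Q_{n-c})\cap J$ has $o(\nu_n)$ elements. Below, the letter $c$ in such expressions denotes a constant independent of $n$.

Fix a finite subcomplex $K_0\subset\tX$ which maps onto $X$. The standard exhaustion is $\tX(n)=\bigcup_{g\in Q_n}gK_0$. Its intersection with each level is compact.

\section{Modules with births and deaths}\label{S:mod}

In this section and the next, $R=\bigoplus_{g\in\Gamma}R_g$ is a graded ring such that $D=R_0$ is a division ring and each $R_g$ contains a unit $u_g$. For the theorems of the introduction it suffices to take $R=\kappa[\Gamma]$ and $D=\kappa$. The general case is used in subsection \ref{SS:L2}.

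The ring $R$ is an iterated skew Laurent extension of $D$. It is therefore a Noetherian domain, with a division ring of fractions $\cK$. Modules are left modules, dimensions and spans are over $D$, and the elements $u_gx$ are the \emph{translates} of $x$. The width $w(p)$ of $p\in R\setminus0$ is the difference between its top and bottom degrees.

\subsection{Leading monomials}

A \emph{weighted module} is a free module $F$ with a basis $e_1,\dots,e_N$ and real numbers $b_i,d_i$. Its \emph{monomials} are the elements $u_ge_i$. The \emph{birth}, \emph{death} and \emph{lifetime} of $x\in F\setminus0$ are
\[ b(x)=\max(g+b_i),\qquad d(x)=\min(g+d_i),\qquad \ell(x)=d(x)-b(x), \]
where the extrema are over the monomials $u_ge_i$ occurring in $x$. The lifetime may be negative. We put $b(0)=-\infty$ and $d(0)=+\infty$. Translation by $u_g$ adds $g$ to births and deaths, and $\ell(px)=\ell(x)-w(p)$.

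We say that $x$ is \emph{alive at $t$} if $b(x)<t<d(x)$. For a submodule $W\subset F$, the elements alive at $t$ form a $D$-subspace $W_t$. We write $F[n]$ for the span of the monomials with $g\in Q_n$, and $W_t[n]=W_t\cap F[n]$.

Order the monomials lexicographically by $(g+b_i,\,i)$. This is a total order, invariant under translation. The largest monomial of $x\ne0$ is its \emph{leading monomial}. If this is $u_ge_i$, then $i$ is the \emph{upper index} of $x$. It does not change when $x$ is multiplied by a nonzero element of $R$. In the same way, the smallest monomial for the order by $(g+d_i,\,i)$ defines the \emph{lower index}. Let $U(W)$ be the set of upper indices of nonzero elements of $W$.

\begin{lemma}\label{L:orth}
If $y_1,\dots,y_s$ have distinct upper indices, they are independent over $R$, and $b(\sum p_jy_j)=\max_j b(p_jy_j)$. Moreover $\#U(W)=\operatorname{rank}W$. The same holds for lower indices, with $d$ and $\min$ in place of $b$ and $\max$.
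\end{lemma}

\begin{proof}
The nonzero elements $p_jy_j$ have distinct leading monomials, so the largest of these cannot cancel. This proves the first statement, and gives $\#U(W)\le\operatorname{rank}W$. The projection of $W$ to the coordinates in $U(W)$ is injective, which gives the opposite inequality.
\end{proof}

\subsection{Moving and cutting}

\begin{lemma}[Moving]\label{L:move}
Let $T$ be a torsion module generated by $w_1,\dots,w_m$, and let $s\in\R$. Then $T$ is spanned by the $u_gw_j$ with $g<s$, and also by those with $g>s$.
\end{lemma}

\begin{proof}
Choose $p_j\ne0$ with $p_jw_j=0$. After multiplying $p_j$ on the left by a homogeneous unit, its top term is $1$. The relation then expresses any $u_gw_j$ through the $u_{g+h}w_j$, where $h$ ranges over a fixed finite set of negative numbers. Iterate. For the second statement use the bottom term.
\end{proof}

Call a finite set $Y\subset W$ \emph{standard} if every $x\in W$ is a linear combination of translates of elements of $Y$ with births $\le b(x)$, and is also a linear combination of translates of elements of $Y$ with deaths $\ge d(x)$. The two combinations may be different.

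\begin{lemma}\label{L:std}
Every submodule $W\subset F$ has a standard set.
\end{lemma}

\begin{proof}
Choose $y_i\in W$ of upper index $i$ for each $i\in U(W)$, and let $P$ be the submodule they generate. By Lemma \ref{L:orth}, $W/P$ is torsion. Let $w_1,\dots,w_m$ generate $W$, and let $x\ne0$. By Lemma \ref{L:move} we have $x=\sum p_iy_i+x'$, where $x'$ is a combination of translates of the $w_j$ with births $<b(x)$. Then $b(\sum p_iy_i)\le b(x)$, so $b(p_iy_i)\le b(x)$ for each $i$ by Lemma \ref{L:orth}. Hence every translate of $y_i$ occurring in $p_iy_i$ has birth $\le b(x)$.

Thus the $y_i$ and $w_j$ have the first required property. Add a set constructed in the same way from lower indices.
\end{proof}

Let $W^+$ be the submodule generated by the elements of $W$ of positive lifetime, and let $W^\circ\subset W$ be the preimage of the torsion submodule of $W/W^+$. Call $W$ \emph{positive} if $W=W^\circ$. Then $W^\circ$ is positive, and
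\begin{equation}\label{E:circ}
W^\circ_t=W_t\qquad\text{for all }t .
\end{equation}

\begin{lemma}[Cutting]\label{L:cut}
Let $W$ be positive. There is $\eta>0$ such that the following hold.
\begin{enumerate}
\item For all $x\in W$ and $t\in\R$ one can write $x=x'+x''$ in $W$ with $b(x')<t-\eta$ and $d(x'')\ge t$.
\item For every $x\in W\setminus0$ there is $x''\in W$ with the same leading monomial and $\ell(x'')\ge\eta$.
\item Every $x\in W$ is a finite sum of elements $z\in W$ with $\ell(z)>0$, $b(z)\le b(x)$ and $d(z)\ge d(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $W^+$ is generated by finitely many elements of positive lifetime. Let $\eta>0$ be smaller than all these lifetimes.

Item 1. Since $W/W^+$ is torsion, Lemma \ref{L:move} shows that $x$ is the sum of an element of $W^+$ and an element of $W$ with death $\ge t$. Each translate of a generator of $W^+$ has either death $\ge t$ or birth $<t-\eta$. Collect the terms accordingly.

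Item 2. Apply item 1 with $t=b(x)+\eta$. Since $b(x')<b(x)$, the element $x''=x-x'$ has the same leading monomial as $x$, and $d(x'')\ge b(x)+\eta$.

Item 3. There is nothing to prove if $x=0$ or $\ell(x)>0$. Otherwise apply item 1 with $t=b(x)+\eta/2$. Then
\[ b(x'')=b(x),\qquad d(x'')>b(x)\ge d(x), \]
so $x''$ is an admissible summand. The remainder $x'=x-x''$ satisfies $b(x')<b(x)-\eta/2$ and $d(x')\ge d(x)$. Repeat with $x'$. The lifetime of the remainder grows by at least $\eta/2$ at each step, so the process stops.
\end{proof}

\subsection{Finite generation}

We need also to consider times just before and just after a real number. A \emph{cut} is a symbol $\tau=t^-$ or $t^+$ with $t\in\R$. For real $s$, the inequality $s<t^-$ means $s<t$, and $s<t^+$ means $s\le t$. Otherwise we write $s>\tau$. Put $W_\tau=\{x\in W: b(x)<\tau<d(x)\}$.

\begin{proposition}\label{P:fg}
For every submodule $W\subset F$ there is a finite set $S\subset W$ such that, for every cut $\tau$, the space $W_\tau$ is spanned by the translates of elements of $S$ which it contains.
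\end{proposition}

\begin{proof}
Nonzero elements of $W_\tau$ have positive lifetime, so we may replace $W$ by $W^\circ$. Take a standard set and split each of its elements by item 3 of Lemma \ref{L:cut}. The pieces form a standard set $Y$, all of whose elements have positive lifetime.

Let $F'$ be the weighted module with basis $e_y$, $y\in Y$, and weights $b(y),d(y)$. Let $\pi:F'\to W$ send $e_y$ to $y$. This map does not increase births and does not decrease deaths.

For $v\in F'$ let $v^{<\tau}$ be the sum of the terms of $v$ with birth $<\tau$. Every other term has birth $>\tau$, and hence death $>\tau$, since its lifetime is positive. For $v\in\ker\pi$ it follows that
\[ c_\tau(v):=\pi(v^{<\tau})=-\pi(v-v^{<\tau}) \]
lies in $W_\tau$. This defines a $D$-linear map $c_\tau:\ker\pi\to W_\tau$. We claim that
\begin{equation}\label{E:span}
W_\tau=\pi(F'_\tau)+c_\tau(\ker\pi).
\end{equation}
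Indeed, let $x\in W_\tau$. Since $Y$ is standard, $x=\pi(a)=\pi(a')$ with $b(a)<\tau$ and $d(a')>\tau$. Then $(a')^{<\tau}\in F'_\tau$, and
\[ x=c_\tau(a-a')+\pi\big((a')^{<\tau}\big). \]

The first term of \eqref{E:span} is spanned by translates of elements of $Y$ which lie in $W_\tau$. For the second, let $v_1,\dots,v_m$ generate the $R$-module $\ker\pi$. Then $c_\tau(\ker\pi)$ is spanned by the elements
\[ c_\tau(u_gv_j)=u_g\,c_{\tau-g}(v_j). \]
As $\sigma$ runs over all cuts, $c_\sigma(v_j)$ takes only finitely many values, because $v_j$ has finitely many terms. Let $S$ consist of these values and of $Y$.
\end{proof}

\section{The numbers $h(W)$, $e(W)$ and $\lambda(T)$}\label{S:num}

\subsection{Densities}

For $i\in U(W)$ let $\ell_i(W)$ be the supremum of the lifetimes of the elements of $W$ of upper index $i$. It is at most $d_i-b_i$, and it need not be attained. Define
\[ h(W)=\sum_{i\in U(W)}\max(\ell_i(W),0),\qquad e(W)=\sum_{i\in U(W)}\ell_i(W). \]

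\begin{proposition}\label{P:dens}
For every $t\in\R$ one has $\dim W_t[n]/\nu_n\to h(W)$. Moreover $h(W)=e(W^\circ)$.
\end{proposition}

\begin{proof}
The dimension of $W_t[n]$ is the number of distinct leading monomials of its elements. If $x\in W_t[n]$ has leading monomial $u_ge_i$, then $g\in Q_n$ and
\[ g+b_i<t<d(x)\le g+b_i+\ell_i(W). \]
By \eqref{E:weyl}, the upper limit of $\dim W_t[n]/\nu_n$ is at most $h(W)$.

Given $\varepsilon>0$, choose $x_i\in W$ of upper index $i$ with $\ell(x_i)>\ell_i(W)-\varepsilon$. The translates $u_gx_i$ with $g\in Q_{n-c}$ which are alive at $t$ lie in $W_t[n]$ and have distinct leading monomials. By \eqref{E:weyl} there are at least
\begin{equation}\label{E:almost}
(h(W)-N\varepsilon-o(1))\,\nu_n
\end{equation}
of them. This proves the first statement.

By \eqref{E:circ} it follows that $h(W)=h(W^\circ)$. By item 2 of Lemma \ref{L:cut}, all the $\ell_i(W^\circ)$ are positive, so $h(W^\circ)=e(W^\circ)$.
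\end{proof}

\subsection{Torsion modules}

Let $T$ be a torsion module generated by $w_1,\dots,w_m$. For a bounded interval $J$, let $T[n;J]$ be the span of the $u_gw_j$ with $g\in Q_n\cap J$. Choose $p_j\ne0$ with $p_jw_j=0$, and call $J$ \emph{long} if $|J|>\max_j w(p_j)$.

\begin{lemma}\label{L:lambda}
For long $J$ the limit $\lambda(T)=\lim\dim T[n;J]/\nu_n$ exists, and it depends only on $T$. If $T\simeq W/P$, where $P\subset W$ are submodules of a weighted module, then
\[ \lambda(T)=e(W)-e(P). \]
\end{lemma}

\begin{proof}
We first note the following fact.
\begin{itemize}
\item[$(*)$] For $v\in T$, a bounded interval $J'$ and a long interval $J$, there is $c$ such that $u_gv\in T[n+c;J]$ for all $n$ and all $g\in Q_n\cap J'$.
\end{itemize}
It suffices to check this for $v=w_j$. Use the rewriting in the proof of Lemma \ref{L:move}, downward if $g$ is above $J$ and upward if $g$ is below $J$. No step can jump over $J$. The number of successive steps needed to reach $J$ is bounded, and each step changes $g$ by an element of a fixed finite set. This proves $(*)$. It follows that it is enough to treat one long interval.

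Every $T$ has a presentation $T\simeq W/P$ as in the statement, for instance with $W$ free. Fix any such presentation, and lift the $w_j$ to $W$. By Lemma \ref{L:orth}, $U(P)=U(W)$. Adding one constant to all the weights $d_i$ adds it to all lifetimes, and so does not change $e(W)-e(P)$. We may therefore assume that all $\ell_i(P)$ are positive, and that the lifts of the $w_j$ are all alive on a common long interval $I$. Then $h(P)=e(P)$ and $h(W)=e(W)$.

Fix $t$ and put $J=t-I$. The image $V_n$ of $W_t[n]$ in $T$ is isomorphic to $W_t[n]/P_t[n]$. By Proposition \ref{P:dens},
\[ \dim V_n/\nu_n\longrightarrow e(W)-e(P). \]
On the one hand $V_n\supset T[n-c;J]$. On the other hand, the translates counted in \eqref{E:almost} span a subspace of $W_t[n]$ of codimension at most $(N\varepsilon+o(1))\nu_n$. By $(*)$ its image lies in $T[n+c;J]$, with $c$ depending on $\varepsilon$. Since $\varepsilon$ is arbitrary,
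\[ \dim T[n;J]/\nu_n\longrightarrow e(W)-e(P). \]
The left side does not involve the presentation, and the right side does not involve the generators. Hence the limit depends only on $T$.
\end{proof}

\begin{lemma}\label{L:K}
One has $\lambda(T)\in\Gamma$. If $R=\kappa[\Gamma]$, then $\lambda(T)=w(\Delta(T))$, where $\Delta(T)$ is the order of $T$.
\end{lemma}

\begin{proof}
The function $\lambda$ is additive on short exact sequences. To see this, write $T=F/P$, write a submodule as $W/P$, and apply Lemma \ref{L:lambda} to the three pairs in $P\subset W\subset F$. Taking $F=R$ with both weights zero gives
\[ \lambda(R/Rp)=e(R)-e(Rp)=w(p). \]

Let $\mathcal T$ be the category of finitely generated torsion modules. The localization sequence \cite[\S5]{Q}
\[ K_1(\cK)\xrightarrow{\ \partial\ }K_0(\mathcal T)\longrightarrow G_0(R)\longrightarrow K_0(\cK)=\Z \]
is exact. The group $G_0(R)$ is generated by the class of $R$. This is classical for Laurent polynomial rings, and for crossed products it is the torsion-free case of Moody's theorem \cite{Mo}. So the last map is injective and $\partial$ is onto. The group $K_1(\cK)$ is generated by the elements $p\in R\setminus0$, and $\partial p=\pm[R/Rp]$. Hence the classes $[R/Rp]$ generate $K_0(\mathcal T)$, and $\lambda$ takes its values in $\Gamma$.

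For $R=\kappa[\Gamma]$ the function $w(\Delta(T))$ is also additive, and it agrees with $\lambda$ on these generators.
\end{proof}

\subsection{Integrality}

\begin{proposition}\label{P:int}
For every submodule $W\subset F$, the number $h(W)$ belongs to the group generated by $\Gamma$ and the differences $d_i-b_j$.
\end{proposition}

\begin{proof}
Let $s$ be the rank of $W^\circ$. By Lemma \ref{L:orth}, $W^\circ$ contains elements $y_1,\dots,y_s$ with distinct upper indices, and elements $y'_1,\dots,y'_s$ with distinct lower indices. For large $g$, the element $x_j=u_gy_j+u_{-g}y'_j$ has the upper index of $y_j$ and the lower index of $y_j'$. The $x_j$ generate a free submodule $P\subset W^\circ$ of rank $s$.

Suppose that $x=\sum p_mx_m$ has the same upper index as $x_j$. Then $p_j\ne0$ and $b(x)=b(p_jx_j)$. By Lemma \ref{L:orth} for lower indices, $d(x)\le d(p_jx_j)$. Thus $\ell(x)\le\ell(p_jx_j)\le\ell(x_j)$, and so $e(P)=\sum_j\ell(x_j)$. Proposition \ref{P:dens} and Lemma \ref{L:lambda} now give
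\begin{equation}\label{E:formula}
h(W)=\sum_{j=1}^s\ell(x_j)+\lambda(W^\circ/P).
\end{equation}
Every lifetime has the form $g+d_i-b_j$ with $g\in\Gamma$, and the last term lies in $\Gamma$ by Lemma \ref{L:K}.
\end{proof}

The proof shows that \eqref{E:formula} holds for any $s$ elements $x_j\in W^\circ$ with distinct upper indices and distinct lower indices.

\section{Band modules and the homology of the levels}

\subsection{The algebra of partial translations}

Let $\Pi\supset\Gamma$ be a countable subgroup of $\R$. Let $\cS$ be the ring of integer-valued functions on $\R\setminus\Pi$ spanned by the indicators $1_I$ of bounded open intervals with endpoints in $\Pi$. Let $\cA=R\otimes_\Z\cS$, with multiplication determined by
\[ p\,\varphi=\varphi(\,\cdot-g)\,p\qquad(p\in R_g,\ \varphi\in\cS). \]
This ring has local units, and we consider only modules with $\cA M=M$. For $t\notin\Pi$, the \emph{stalk} $M_t=\varinjlim_{I\ni t}1_IM$ is an exact functor of $M$, with values in $D$-vector spaces.

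A \emph{band module} is a finite direct sum $\bigoplus_i\cA1_{I_i}$. It is projective, since $\operatorname{Hom}(\cA1_I,M)=1_IM$. A module is \emph{finitely generated} if it is a quotient of a band module, and \emph{finitely presented} if it is the cokernel of a homomorphism of band modules.

Band modules have a concrete description. Let $F$ be the weighted module with $(b_i,d_i)=I_i$. For a submodule $W\subset F$, let $\cB(W)$ consist of the step functions $z:\R\setminus\Pi\to W$ which have bounded support, have finitely many jumps, all in $\Pi$, and satisfy $z(t)\in W_t$. The ring $\cS$ acts pointwise, and $(pz)(t)=p\,z(t-g)$ for $p\in R_g$. Then $\bigoplus_i\cA1_{I_i}=\cB(F)$, and the stalk of $\cB(W)$ at $t$ is $W_t$.

\begin{theorem}\label{T:alg}
Let $A:\cB(F)\to\cB(F')$ be a homomorphism of band modules, with cokernel $M$.
\begin{enumerate}
\item \emph{(Coherence.)} The module $\ker A$ is finitely generated. Consequently finitely presented modules are closed under kernels, cokernels and extensions.
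\item \emph{(Integrality.)} For $t\notin\Pi$ let $M_t[n]$ be the image of $F'_t[n]$ in $M_t$. Then $\dim M_t[n]/\nu_n$ converges to an element of $\Pi$ which does not depend on $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Subdividing an interval $I$ at points of $\Pi$ splits $\cA1_I$ into a direct sum of modules of the same kind. We may therefore assume that $A$ sends each generator $1_{I_i}e_i$ to a function with a constant value $v_i\in F'$ on $I_i$. Then $A$ is the pointwise application of the $R$-linear map $F\to F'$, $e_i\mapsto v_i$, which we also call $A$. Let $W\subset F$ be the kernel of this map. The kernel of the homomorphism of band modules is $\cB(W)$.

Item 1. Let $S$ be given by Proposition \ref{P:fg}. We show that $\cB(W)$ is generated by the functions $1_{(b(s),d(s))}\,s$, for the nonzero $s\in S$ of positive lifetime. It suffices to generate $1_{(a,a')}\,x$, where $x\in W$ and $b(x)\le a<a'\le d(x)$.

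For each cut $\tau$ from $a^+$ to $(a')^-$, the element $x$ is a combination of finitely many translates of elements of $S$ which lie in $W_\tau$. These are all alive on a common interval $I_\tau$, with endpoints in $\Pi$, which contains $\tau$. In particular each interior point of $[a,a']$ has a punctured neighborhood covered by two such intervals, and each endpoint has a one-sided punctured neighborhood covered by one. By compactness, finitely many $I_\tau$ cover $(a,a')\setminus\Pi$. Subdivide $(a,a')$ accordingly, and use on each piece the corresponding expression for $x$.

The second assertion of item 1 follows from the first by the usual argument for coherent rings. That argument uses only that the band modules are finitely generated projective generators.

Item 2. Choose $c$ so that all $v_i$ lie in $F'[c]$. The kernel of $F'_t[n]\to M_t$ is $A(F_t)\cap F'[n]$, and it contains $A(F_t[n-c])$. Conversely, let $x\in F_t$ with $Ax\in F'[n]$. Write $x=x_1+x_2$, where $x_1\in F_t[n-c]$ and no monomial of $x_2$ has $g\in Q_{n-c}$. Then $Ax_2=Ax-Ax_1$ involves only monomials alive at $t$ with $g\in Q_n\setminus Q_{n-2c}$. There are $o(\nu_n)$ of these. Hence
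\[ \dim M_t[n]=\dim F'_t[n]-\dim F_t[n-c]+\dim W_t[n-c]+o(\nu_n). \]
By Proposition \ref{P:dens} the limit is $h(F')-h(F)+h(W)$. It lies in $\Pi$ by Proposition \ref{P:int}.
\end{proof}

\subsection{The module $\cH_r$}\label{SS:H}

Let $\omega$ be constructible, let $\Pi$ be as in Definition \ref{D:con}, and let $R=\kappa[\Gamma]$.

For finite subcomplexes $K'\subset K$ of $\tX$, the spaces $H_r(K_t,K'_t)$ form a local system on the complement of a finite subset of $\Pi$. Parallel transport over an interval $I$ is given by the isomorphisms with $H_r(K\cap f^{-1}I,\,K'\cap f^{-1}I)$. It therefore commutes with the maps induced by inclusions and with boundary maps.

Let $\cH_r(K,K')$ be the $\cS$-module of functions $t\mapsto z(t)\in H_r(K_t,K'_t)$, $t\notin\Pi$, which are parallel outside some finite subset of $\Pi$. These modules fit into the long exact sequences of pairs, because over each interval of a fine enough subdivision one has an exact sequence of constant systems.

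For $\Gamma$-invariant subcomplexes $Y'\subset Y$ put
\[ \cH_r(Y,Y')=\varinjlim_K\cH_r(K\cap Y,\,K\cap Y'). \]
The deck transformations make this an $\cA$-module. Its stalk at $t$ is $H_r(Y_t,Y'_t)$, since homology commutes with these direct limits.

\begin{proposition}\label{P:fp}
The module $\cH_r(\tX)$ is finitely presented.
\end{proposition}

\begin{proof}
Let $\tX^j$ be the $j$-skeleton. By excision, $\cH_r(\tX^j,\tX^{j-1})$ is the direct sum of the $\cH_r(\sigma,\partial\sigma)$ over the $j$-simplices $\sigma$ of $\tX$. These simplices form finitely many free $\Gamma$-orbits. Take one $\sigma$ in each orbit. The system $H_r(\sigma_t,(\partial\sigma)_t)$ is constant and finite dimensional over each of finitely many bounded intervals with endpoints in $\Pi$, and is zero elsewhere. Choosing a basis over each interval identifies $\cH_r(\tX^j,\tX^{j-1})$ with a band module.

Now use induction on $j$ and the exact sequence
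\[ \cH_{r+1}(\tX^j,\tX^{j-1})\to\cH_r(\tX^{j-1})\to\cH_r(\tX^j)\to\cH_r(\tX^j,\tX^{j-1})\to\cH_{r-1}(\tX^{j-1}). \]
The four outer terms are finitely presented. By item 1 of Theorem \ref{T:alg}, so is the middle one.
\end{proof}

\subsection{Proofs of the main results}\label{SS:proofs}

\begin{proof}[Proof of Theorem \ref{T:fin}]
Choose a presentation $\cB(F)\to\cB(F')\to M\to0$ of $M=\cH_r(\tX)$. The images of the generators of $\cB(F')$ come from $\cH_r(K)$ for a single finite complex $K$. After subdividing their intervals they are parallel families $z_i$. After subdividing the intervals of $F$, each generator of $\cB(F)$ maps to a function which is constant on its interval. The exact sequences of stalks $F_t\to F'_t\to H_r(L_t)\to0$ give both statements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:int}]
We keep the presentation just chosen, and fix $t\notin\Pi$.

Existence and item 1. Put $\tX'(n)=\bigcup_{g\notin Q_n}gK_0$. By \eqref{E:weyl}, only $o(\nu_n)$ simplices of $\tX(n)\cap\tX'(n)$ meet $L_t$. The dimensions of the spaces $H_*(\sigma_t,(\partial\sigma)_t)$ are uniformly bounded. Hence the total homology of $L_t\cap\tX(n)\cap\tX'(n)$ has dimension $o(\nu_n)$.

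Let $V_n$ and $V'_n$ be the images in $H_r(L_t)$ of $H_r(L_t\cap\tX(n))$ and $H_r(L_t\cap\tX'(n))$. The Mayer--Vietoris sequence gives
\[ \dim H_r(L_t\cap\tX(n))=\dim V_n+o(\nu_n),\qquad\dim(V_n\cap V'_n)=o(\nu_n). \]
For suitable $c$, the generator $g\cdot z_i(t-g)$ lies in $V_n$ when $g\in Q_{n-c}$, and in $V'_n$ when $g\notin Q_{n+c}$. Only $o(\nu_n)$ generators remain. Thus $M_t[n-c]\subset V_n$, and $M_t[n-c]+V'_n$ has codimension $o(\nu_n)$ in $H_r(L_t)$. Since
\[ V_n\cap(M_t[n-c]+V'_n)=M_t[n-c]+(V_n\cap V'_n), \]
we get $\dim V_n=\dim M_t[n-c]+o(\nu_n)$. By item 2 of Theorem \ref{T:alg}, the limit $\beta_r(\omega)$ exists, is independent of $t$, and lies in $\Pi$.

We have also shown that $\beta_r(\omega)=\lim\dim V_n/\nu_n$. An equivariant homeomorphism $\phi$ of $\tX$ satisfies $\tX(n-c)\subset\phi(\tX(n))\subset\tX(n+c)$. So the lifts $f$ and $f\circ\phi$ have the same $\beta_r$ whenever both are constructible.

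Item 2. Triangulate as in Example 3 of subsection \ref{SS:ex}. If $\omega$ has zeros, normalize $f$ so that $0$ is a critical value. Let $\Pi_0$ be generated by $\Gamma$ and the critical values of $f$. We must show that $\beta_r(\omega)\in\Pi_0$.

Let $x_1,\dots,x_m$ be the special points which are not zeros of $\omega$, and let $a_i$ be the value of $f$ at a lift of $x_i$. Choose vector fields $v_i$, supported in small disjoint neighborhoods of the $x_i$ away from the zeros, with $\omega(v_i)=1$ near $x_i$. For small $\varepsilon\in\R^m$ let $\phi_\varepsilon$ be the composition of their flows for the times $\varepsilon_i$.

The form $\phi_\varepsilon^*\omega$ equals $\omega$ on a fixed neighborhood of the special points, and tends uniformly to $\omega$ as $\varepsilon\to0$. Outside that neighborhood, the restriction of $\omega$ to each closed simplex is bounded away from zero. So for small $\varepsilon$ the two forms have the same special points. The lift $f\circ\phi_\varepsilon$ has the same critical values as $f$, and takes the value $a_i+\varepsilon_i$ at the chosen lift of $x_i$. By item 1,
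\[ \beta_r(\omega)=\beta_r(\phi_\varepsilon^*\omega)\in\Pi_0+\sum_i\Z\,(a_i+\varepsilon_i). \]
A relation $\beta_r(\omega)=\gamma+\sum n_i(a_i+\varepsilon_i)$, with $\gamma\in\Pi_0$ and some $n_i\ne0$, confines $\varepsilon$ to one of countably many affine hyperplanes. Choosing $\varepsilon$ outside these gives $\beta_r(\omega)\in\Pi_0$.

Item 3. Let $w_1,\dots,w_m$ generate the torsion submodule $T$ of $H_r(\tX)$. Choose $C$ so that $J=(t-C,t+C)$ is long. By Lemma \ref{L:move}, each $w_j$ is represented by a cycle in $\{f<-C\}$ and by a cycle in $\{f>C\}$. Let $K$ be a finite subcomplex in which these two cycles are homologous, for every $j$.

Let $|s|<C$ and $s\notin\Pi$. The Mayer--Vietoris sequence of $K$, cut along $K_s$, shows that $w_j$ comes from $H_r(K_s)$. Hence $u_gw_j$ comes from $H_r(L_t\cap gK)$ for every $g\in\Gamma\cap J$. The image of $H_r(L_t\cap\tX(n))$ in $H_r(\tX)$ therefore contains $T[n-c;J]$. By Lemmas \ref{L:lambda} and \ref{L:K}, $\beta_r(\omega)\ge\lambda(T)=w(\Delta_r)$.
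\end{proof}

\begin{proof}[Proof of Theorem \ref{T:zones}]
The class of a generic cocycle is injective on $H_1(X;\Z)/\mathrm{torsion}$. So all generic cocycles share the same covering $\tX$ and the same ring $R$, and only the grading varies. Normalize $f$ to vanish at a base vertex. Its values at the vertices are then \emph{integral functions} of $\omega$, that is, integrals of $\omega$ over integral 1-chains.

For $t\notin\Pi$, the cells of the polyhedral complex $L_t$ correspond to the simplices $\sigma$ with $\min_\sigma f<t<\max_\sigma f$. Its barycentric subdivision is thus the complex of flags $\sigma_0<\dots<\sigma_j$ for which $\sigma_0$ has this property. Let $F^j$ be the module of $j$-chains of the barycentric subdivision of $\tX$, where a flag has the weights $\min_{\sigma_0}f$ and $\max_{\sigma_0}f$. Let $W^j\subset F^j$ be the submodule of cycles. The chains and cycles of $L_t$ are $F^j_t$ and $W^j_t$. Counting dimensions in $L_t\cap\tX(n)$ and using Proposition \ref{P:dens}, we obtain
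\[ \beta_r(\omega)=h(W^r)+h(W^{r+1})-h(F^{r+1}). \]
The three modules do not depend on $\omega$. Let $W$ be one of them. It suffices to show that every nonempty open set $\mathcal O\subset\mathcal Z$ contains a nonempty open set at whose generic points $h(W)$ agrees with a single integral function.

Two integral functions which agree at a generic point agree on all of $\mathcal Z$. So any finite set of integral functions is ordered in the same way, ties included, throughout some neighborhood of a generic point.

Choose a generic $\omega_0\in\mathcal O$ at which the rank of $W^\circ$ is maximal. The finitely many generators of $W^+(\omega_0)$ of positive lifetime keep positive lifetimes near $\omega_0$. Hence $W^\circ(\omega)\supset W^\circ(\omega_0)$ for generic $\omega$ near $\omega_0$. The ranks are equal and $W/W^\circ(\omega_0)$ is torsion-free, so the two modules coincide.

Write formula \eqref{E:formula} at $\omega_0$. Near $\omega_0$ the $x_j$ keep their upper and lower indices, so the formula remains valid with the same $x_j$ and $P$. Its last term is the width of the fixed polynomial $\Delta(W^\circ/P)$. This width and the lifetimes $\ell(x_j)$ are integral functions near $\omega_0$.
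\end{proof}

\begin{proof}[Proof of Theorem \ref{T:op}]
Let $\Gamma$ have the basis $\alpha_1,\dots,\alpha_p,1$, so that $\nu_n=(2n+1)^p$. Let $F=\kappa[\Gamma]^N$, with all $b_i=0$ and all $d_i=1$. For each $m\in\Z^p$ there is exactly one $g\in-m\cdot\alpha+\Z$ with $0<\theta-g<1$. This identifies $F_\theta$ with the finitely supported functions $\Z^p\to\kappa^N$, and $F_\theta[n]$ with those supported in $[-n,n]^p$.

The matrix block of $H_\theta$ between the sites $g$ and $g'$ depends only on $g'-g$ and $\theta-g$. It vanishes for all but finitely many values of $g'-g$, and it is a step function of $\theta-g$ with jumps in $\Pi$. Hence the $H_\theta$ are the stalks of an endomorphism of $\cB(F)$. After the subdivision made in the proof of Theorem \ref{T:alg}, we have $\ker H_\theta=W_\theta$ for a submodule $W$ independent of $\theta$. Apply Propositions \ref{P:fg}, \ref{P:dens} and \ref{P:int}.
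\end{proof}

\subsection{$L^2$-Betti numbers}\label{SS:L2}

Let $\hat X\to X$ be a regular covering which factors through $\tX$, with group $G$, and let $G_0$ be the kernel of $G\to\Gamma$. Suppose that $G$ is torsion-free and satisfies the strong Atiyah conjecture. Then the Linnell ring $D=\mathcal D(G_0)$ is a division ring. Together with $G$ it generates a crossed product $R=D*\Gamma$, and dimensions of homology over $D$ are $L^2$-Betti numbers of $G_0$-coverings \cite[Chapter 10]{Lu}.

The complex
\[ R\otimes_{\Z G}C_*(\hat X)=D\otimes_{\Z G_0}C_*(\hat X) \]
is the chain complex of $\tX$ with local coefficients in $D$, and $R_g$ translates supports by $g$. These are the only properties of the coefficients used in subsection \ref{SS:H} and in the proofs of Theorems \ref{T:fin} and \ref{T:int}. Sections \ref{S:mod} and \ref{S:num} and Theorem \ref{T:alg} were proved for such rings $R$.

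Theorems \ref{T:fin} and \ref{T:int} therefore hold with coefficients in $D$, with $w(\Delta_r)$ replaced by $\lambda(T)$ for the torsion submodule $T$ of $H_r(\tX;D)$. In particular, for a Morse form, the densities of the $L^2$-Betti numbers of the levels are integer combinations of periods and differences of critical values.

\end{document}
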